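\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newcommand{\claim}[2]{\par\medskip\noindent(#1)\quad{\sl #2}\par\medskip\noindent\ignorespaces}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE FLAT WALL THEOREM}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip

\centerline{\bf ABSTRACT}
\bigskip
We give a short proof of the Flat Wall Theorem of Robertson and Seymour.
Let $t\ge1$ and $r\ge3$, and let $W$ be a $12t^3(r+2t)$-wall in a graph $G$.
Then either $W$ grasps a $K_t$ minor of $G$, or some $r$-subwall of $W$ becomes flat
when fewer than $4t^3$ vertices are deleted.
The formulation of Kawarabayashi, Thomas and Wollan is known to need a correction
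concerning chords of the outer cycle, and we obtain both corrected forms that have been proposed for it.
The main idea is to apply Menger's theorem separately to each horizontal and each vertical strip of the wall.
The only other result of graph theory that we quote is the classical Two Paths Theorem.

\section{Introduction}

Graphs are finite throughout; loops and parallel edges are permitted but play no role.
A \emph{model of $K_t$} in a graph $G$ is a family of $t$ disjoint vertex sets, its \emph{branch-sets},
that induce connected subgraphs and are pairwise joined by edges.
The Flat Wall Theorem of Robertson and Seymour~\cite{RS13} says that if $G$ has no such model,
then part of every large wall in $G$ is essentially planar once a few vertices are removed.
It underlies their algorithm for the disjoint paths problem, and it is the first step
toward the excluded clique minor theorem.
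Kawarabayashi, Thomas and Wollan~\cite{KTW} found an elementary proof with polynomial bounds.
Our purpose is to give a much shorter one.
We begin with the meaning of ``essentially planar''.

\subsection{The Two Disjoint Paths Problem}

A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between
$X\setminus Y$ and $Y\setminus X$.
Let $\Omega\subseteq V(G)$ be cyclically ordered.
An \emph{$\Omega$-path} is a path with two distinct ends in $\Omega$ and no other vertex in $\Omega$.
An \emph{$\Omega$-cross} is a pair of disjoint $\Omega$-paths whose ends alternate in the cyclic order.

\begin{Definition}
Suppose that $(X,Y)$ is a separation of $G$ with $\Omega\subseteq X$ and $|X\cap Y|\le3$, and that
some $v\in Y\setminus X$ is joined to $\Omega$ by $|X\cap Y|$ paths that share only $v$.
Deleting $Y\setminus X$ and making the vertices of $X\cap Y$ pairwise adjacent is an
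\emph{elementary $\Omega$-reduction}.
The result of zero or more such steps is an \emph{$\Omega$-reduction} of $G$.
The pair $(G,\Omega)$ is \emph{rural} if some $\Omega$-reduction of $G$ has a drawing in a disk,
without crossings, in which $\Omega$ lies on the boundary in its cyclic order.
\end{Definition}

Like the earlier proofs, ours uses the Two Paths Theorem, versions of which are due to
Jung~\cite{Jung}, Seymour~\cite{Sey}, Shiloach~\cite{Shi}, Thomassen~\cite{Tho}, and
Robertson and Seymour~\cite{RS9}.

\begin{Theorem}\label{thm:two}
If $G$ has no $\Omega$-cross, then $(G,\Omega)$ is rural.
\end{Theorem}

\subsection{The Flat Wall Theorem}

Write $[r]=\{1,\ldots,r\}$, and let $r\ge2$.
On the vertex set $[2r]\times[r]$ join $(x,y)$ to $(x+1,y)$, and also to $(x,y+1)$ when $x+y$ is odd.
Removing the two vertices of degree one gives the \emph{elementary $r$-wall}.
Its $j$th \emph{vertical path} is the shortest path from the first row to the last that uses only
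vertices with $x\in\{2j-1,2j\}$.
Its $i$th \emph{horizontal path} is the shortest subpath of row $i$ from the first vertical path to the last.
Its \emph{outer cycle} bounds the infinite face, and its \emph{pegs} are its vertices of degree two.
An \emph{$r$-wall} is a subdivision of the elementary $r$-wall, and it inherits these notions;
there may be several choices for its pegs.
A wall $W'\subseteq W$ is a \emph{subwall} of $W$ if its horizontal and vertical paths
are subpaths of horizontal and vertical paths of $W$, respectively.

Let $W$ have horizontal paths $P_1,P_2,\ldots$ and vertical paths $Q_1,Q_2,\ldots$.
A model of $K_t$ is \emph{grasped} by $W$ if each branch-set includes $V(P_i\cap Q_j)$
for $t$ pairs $(i,j)$, no two of which agree in either coordinate.

\begin{Definition}
Let $W$ be a wall in $G$ with outer cycle $D$.
We call $W$ \emph{weakly flat} in $G$ if there are a separation $(X,Y)$ of $G$ and a set $\Omega$,
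cyclically ordered by $D$, such that
$$V(W)\subseteq Y,\qquad \Omega\subseteq X\cap Y\subseteq V(D),$$
the set $\Omega$ contains all the pegs for some choice of pegs, and $(G[Y],\Omega)$ is rural.
If this is possible with $\Omega=X\cap Y$, then $W$ is \emph{flat} in $G$.
\end{Definition}

Flatness is thus exactly as in~\cite{KTW}.
Theorem~1.5 of that paper asserts that a $49152t^{24}(40t^2+r)$-wall either grasps a model of $K_t$,
or has an $r$-subwall that is flat in $G-A$ for some set $A$ of at most $12288t^{24}$ vertices.
Taken literally, this assertion is false, as Arnon~\cite{Arn} showed; we give a short counterexample in the Appendix.
The trouble is that the induced subgraph $G[Y]$ contains every chord of $D$, including chords that belong on the other
side of the separation.

Two corrections have been proposed.
Arnon keeps the subwall and relaxes flatness; weak flatness is a slightly stronger form of his definition.
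Sau, Stamoulis and Thilikos~\cite{SST} keep flatness and allow the outer cycle of the subwall to be rerouted,
calling the result a tilt.
We need only a special kind of tilt.
A \emph{shortening} of an $r$-wall $W'$ is an $r$-wall obtained by replacing some subpaths of the outer cycle,
whose internal vertices have degree two in $W'$, each by a path with the same ends and a subset of the same vertices.
We prove the theorem with both corrections, and we show that it holds as printed once the offending chords are ignored.

\begin{Theorem}\label{thm:main}
Let $t\ge1$, $r\ge3$ and $R\ge12t^3(r+2t)$ be integers, and let $W$ be an $R$-wall in a graph $G$.
If no model of $K_t$ in $G$ is grasped by $W$, then there are a set $A\subseteq V(G)$ with $|A|<4t^3$
and an $r$-subwall $W'$ of $W$, disjoint from $A$, such that
\begin{itemize}
\item[\rm(a)] $W'$ is flat in a graph obtained from $G-A$ by deleting some chords of the outer cycle of $W'$,
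\item[\rm(b)] $W'$ is weakly flat in $G-A$, and
\item[\rm(c)] some shortening of $W'$ is flat in $G-A$.
\end{itemize}
\end{Theorem}

Both bounds are smaller than those of~\cite{KTW}.
The case $r=2$ follows, still within those bounds, because the outer cycle of a $3$-subwall is a $2$-subwall
and the same separations serve for it.

\subsection{Earlier proofs}

The main difficulty lies in paths that join distant parts of the wall, because only one end of such a path
can be prescribed.
In~\cite{KTW} they are handled with a distance function, two packing lemmas for paths with distance constraints,
and several Ramsey-type steps, which lead to a grid with a row of crosses.
Chuzhoy~\cite{Chu} classifies the pieces of a long wall into types and uses several constructions of clique minors.
She obtains $R=O(t(t+r))$ and $|A|\le t-5$, which is numerically better than Theorem~\ref{thm:main}.
Gorsky, Seweryn and Wiederrecht~\cite{GSW} give a simplified proof in the language of meshes and renditions,
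with $R=100t^3(r+2t+2)$ and $|A|<16t^3$.

We cut the wall into horizontal and vertical strips, which intersect in blocks.
A path that leaves a block must leave one of the two strips containing it.
Paths that leave a fixed strip can be packed by Menger's theorem, and it does not matter where they land,
because the rest of the wall is free to join them in pairs.
So there is no distance function, no further packing theorem, and no case analysis on the positions of the ends.
We are left with a square array of blocks, and if each has a cross, then a clique minor can be read off directly.
Finally, in a block with no cross we define the required separation explicitly.
This replaces the arguments with renditions in \cite[Lemma~5.1]{KTW} and in its repair~\cite{Arn}.

Several ingredients are borrowed.
The plan of removing long paths and then applying Theorem~\ref{thm:two} to many disjoint subwalls comes from~\cite{RS13,KTW}.
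Joining loose ends through the wall is an idea from \cite[Section~4]{KTW}, and Lemma~\ref{lem:pair} below
is a variant of \cite[Lemma~4.4]{KTW}.
Blocks with cores, and the device of threading $t$ disjoint paths through the ends of other paths, are adapted from~\cite{Chu}.
That a grid with a cross at every intersection has a large clique minor is folklore.

Section~\ref{sec:strips} treats a single strip and Section~\ref{sec:blocks} a single block.
Section~\ref{sec:proof} combines the two.

\section{Strips and clique minors}\label{sec:strips}

Until the end of Section~\ref{sec:proof}, let $t,r,R,G,W$ be as in Theorem~\ref{thm:main},
and assume that $W$ grasps no model of $K_t$. Put
$$m=r+3t,\qquad \ell=r+2m,\qquad n=4t^3,$$
so that $R\ge n\ell$.

Let $P_1,\ldots,P_R$ and $Q_1,\ldots,Q_R$ be the horizontal and vertical paths of $W$, in order.
A vertex of $W$ has \emph{position} $(x,y)$ if it lies in $Q_x\cap P_y$, or on $P_y$ strictly between $Q_x$ and $Q_{x+1}$,
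or on $Q_x$ strictly between $P_y$ and $P_{y+1}$.
For $\Pi\subseteq[R]^2$ let $W[\Pi]$ be the subgraph of $W$ induced by the vertices with position in $\Pi$.
If $\Pi$ is connected in the $R\times R$ grid, then $W[\Pi]$ is connected.

\begin{Definition}
For $a\in[n]$ let $L_a=\{(a-1)\ell+1,\ldots,a\ell\}$.
The $a$th \emph{horizontal strip} is $W[[R]\times L_a]$, and the $b$th \emph{vertical strip} is $W[L_b\times[R]]$.
Their intersection is the \emph{block} $B_{ab}$.
Its \emph{core} is the $r$-subwall formed by the middle $r$ of the $\ell$ horizontal paths
and the middle $r$ of the $\ell$ vertical paths that meet the block.
A \emph{jump} from a strip $S$ is a path in $G$ that starts in a core contained in $S$,
ends in $W-V(S)$, and has no internal vertex in $W$.
\end{Definition}

\begin{Lemma}\label{lem:pair}
If $k$ vertices are marked in a graph with $c$ components and maximum degree at most three,
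then there are at least $(k-c)/3$ disjoint paths, each joining two distinct marked vertices.
\end{Lemma}

\begin{proof}
It suffices to treat a tree. Root it so that every vertex has at most two children.
While two marked vertices remain, take a deepest vertex whose subtree contains at least two of them.
That subtree contains at most three. Join two of them inside it, and delete it.
At the end at most one marked vertex is left.
\end{proof}

\begin{Lemma}\label{lem:strip}
For every strip $S$ there is a set $A_S\subseteq V(G)$ with $|A_S|<2t^2$ that meets every jump from $S$
starting in a core disjoint from $A_S$.
\end{Lemma}

\begin{proof}
Delete from $G$ the vertices of $S$ that lie in no core, and contract each core of $S$ to a new vertex.
Suppose that a set of fewer than $2t^2$ vertices meets all paths from the new vertices to $W-V(S)$.
Replacing each new vertex in that set by any vertex of its core gives the required $A_S$.

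Otherwise, by Menger's theorem, there are $2t^2$ disjoint jumps from $S$ that start in distinct cores.
We derive a contradiction.
Mark their last vertices in $W-V(S)$, which has at most two components and maximum degree at most three.
Since $(2t^2-2)/3\ge\binom t2$, Lemma~\ref{lem:pair} lets us join jumps in pairs to form
disjoint paths $J_{cd}$ $(1\le c<d\le t)$.
Their ends lie in distinct cores of $S$, and their interiors avoid $S$.
Give one end of $J_{cd}$ color $c$ and the other color $d$.

By symmetry let $S$ be horizontal, and shift coordinates so that $S=W[[R]\times[\ell]]$.
Choose $f:[R]\to\{m-2t,\ldots,m+r\}$, changing by at most one at each step, such that
\begin{itemize}
\item $f(x)=m-x$ for all $x\in[t]$, and
\item $f(x)=y-2c$ whenever a vertex of color $c$ has position $(x,y)$.
\end{itemize}
This is possible. The prescribed values lie in the stated range, which has length $r+2t$,
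and the first coordinates of the colored vertices exceed $m=t+(r+2t)$ and differ pairwise by more than $2m$.
For $c\in[t]$ let
$$X_c=W\bigl[\{(x,y): x\in[R],\ y-f(x)\in\{2c-1,2c\}\}\bigr].$$
These $t$ parallel bands are disjoint and lie in $S$, and each is connected because it has thickness two.
The band $X_c$ contains all vertices of color $c$, and it includes $Q_x\cap P_{m-x+2c}$ for all $x\in[t]$.
Adding the interior of each $J_{cd}$ to $X_c$ gives a model of $K_t$ grasped by $W$, a contradiction.
\end{proof}

\section{Blocks with no cross}\label{sec:blocks}

We first record what a reduction does.
Let $J$ be an $\Omega$-reduction of a graph $H$.
Call the vertices of $J$ \emph{nodes} and the components of $H-V(J)$ \emph{flaps}.
For a subgraph or vertex set $F$ of $H$, let $\partial F$ be the set of vertices of $H$ outside $F$ with a neighbor in $F$.

\begin{Lemma}\label{lem:flap}
For every flap $F$, the set $\partial F$ is a clique of $J$ of size at most three.
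Consequently, the nodes of a path of $H$, taken in order, form a path of $J$ if there are any,
and the nodes of a cycle form a cycle if there are at least three.
\end{Lemma}

\begin{proof}
Use induction on the number of steps, and let the last step use the separation $(X,Y)$.
An old flap with no neighbor in $Y\setminus X$ is unaffected.
Every other old flap $F$ has $\partial F\subseteq Y$, because $\partial F$ was a clique.
Each new flap consists of such old flaps and vertices of $Y\setminus X$, and so its neighbors lie in the clique $X\cap Y$.
For the second assertion, consecutive nodes are adjacent in $H$ or are neighbors of a common flap.
\end{proof}

For $a\in[n]$ let $P^a=P_{(a-1)\ell+m+2}$ and $Q^a=Q_{(a-1)\ell+m+2}$.
The \emph{terminals} of $B_{ab}$ are the ends of the paths $P^a\cap B_{ab}$ and $Q^b\cap B_{ab}$,
cyclically ordered so that the ends of each path are opposite.

Fix a block $B=B_{ab}$ with core $W'$ and set of terminals $T$.
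Let $D$ be the outer cycle of $W'$, let $I=W'-V(D)$, and let $E=B-V(W')$.
As the pegs of $W'$ we choose the vertices of $D$ that are adjacent in $W$ to $E$.
We need three properties of the wall.
\begin{itemize}
\item[(W1)] $I$ and $E$ are connected, and each vertex of $D$ of degree three in $W'$ has a neighbor in $I$.
\item[(W2)] There are four disjoint paths in $B$, called \emph{arms}.
Each starts at a vertex of $D$ with a neighbor in $I$, follows $D$, and then stays in $E$ until it ends at a terminal.
\item[(W3)] Given two pegs and a vertex $x\notin V(D)$, one of the two pegs is joined to a terminal by a path whose
other vertices lie in $E-x$.
\end{itemize}
Property (W1) is immediate, as $r\ge3$.
The arms are the components of $((P^a\cup Q^b)\cap B)-V(I)$.
For (W3), let $C\subseteq E$ be the outer cycle of the $(r+2)$-subwall concentric with $W'$.
Going straight outward, the pegs reach $C$ by disjoint paths.
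One of our two paths avoids $x$, the graph $C-x$ is connected, and it meets an arm that avoids $x$.

\begin{Lemma}\label{lem:flat}
Let $A\subseteq V(G)$, and let $H$ be an induced subgraph of $G-A$ that contains $B$.
Suppose that every vertex of $H$ with a neighbor in $G-A-V(H)$ lies in $E$, and that $H$ has no $T$-cross.
Then $A$ and $W'$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:main}.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:two}, $H$ has a planar $T$-reduction $J$.
Nodes and flaps refer to $J$; in particular, the terminals are nodes.

\claim{1}{No flap contains $I$. If a flap $F$ meets $D$, then $\partial F$ has at least two vertices on $D$,
and if it has exactly two, then the vertices of $F$ on $D$ form the interior of a subpath of $D$ joining them.}
If $I\subseteq F$ or $V(D)\subseteq V(F)\cup\partial F$, then all four arms meet $\partial F$, which is impossible.
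Hence, if $F$ meets $D$, then $D-\partial F$ has a component inside $F$ and a component disjoint from $F$.
This proves~(1).

\claim{2}{The component $O$ of $H-V(D)$ that contains $E$ is disjoint from $I$.}
Otherwise take a shortest path $L$ in $H-V(D)$ from $I$ to the union of the arms.
Number the arms $M_1,M_2,M_3,M_4$ in the cyclic order of their terminals, so that $L$ ends on $M_1$.
The vertex sets of
$$I\cup L\cup(M_1-V(D))\cup M_3\qquad\hbox{and}\qquad M_2\cup M_4\cup(D-V(M_3))$$
are disjoint and induce connected subgraphs of $H$. Thus $H$ has a $T$-cross, a contradiction. This proves~(2).

\medskip
Call a flap \emph{outer} if it has a neighbor in $O$.
Let $Z$ consist of the nodes of $O$ and the vertices of the outer flaps, and let $N=\partial Z$.
Since $O$ is connected and contains a node, $V(E)\subseteq V(O)\subseteq Z$.
An outer flap disjoint from $D$ lies in $O$.
By (1), an outer flap that meets $D$ has exactly one neighbor in $O$ and two on $D$;
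we call the corresponding subpath of $D$ an \emph{outer arc}.
The outer arcs have their ends in $N$, and their interiors partition $Z\cap V(D)$.

\claim{3}{Every vertex of $N$ is a node on $D$ and is adjacent in $J$ to a node of $O$. Moreover, $Z$ is disjoint from $I$.}
All neighbors of $O$ and of the outer flaps lie in $O\cup D$, so $N\subseteq V(D)$.
A vertex of a flap with a neighbor in $Z$ is itself in $Z$, so $N$ consists of nodes.
Each of them is adjacent in $H$ to a node of $O$ or to an outer flap, and so the first assertion follows from Lemma~\ref{lem:flap}.
The graph $I$ is connected and avoids $N$. If it met $Z$, it would therefore lie in $Z$.
By (2) it would then contain no node, and so lie in one flap, contrary to (1). This proves~(3).

\medskip
Define
$$X=Z\cup N\cup\bigl(V(G-A)\setminus V(H)\bigr),\qquad Y=\bigl(V(H)\setminus Z\bigr)\cup V(D).$$
A vertex of $Y\setminus X=V(H)\setminus(Z\cup N)$ has no neighbor in $Z$.
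It is not in $E$, so it has no neighbor in $G-A-V(H)$ either.
Thus $(X,Y)$ is a separation of $G-A$, and $X\cap Y=N\cup(Z\cap V(D))\subseteq V(D)$.
We have $V(W')\subseteq Y$ by (3), and every peg lies in $X$ because it has a neighbor in $E$.

\claim{4}{An internal vertex of an outer arc has no neighbor in $Y$ off that arc.
The interior of an outer arc contains no vertex of degree three in $W'$, and at most one peg.}
Let $F$ be the flap of the arc, and let $x$ be its neighbor in $O$.
The first assertion holds because $x\notin Y$ and $V(F)\cap Y\subseteq V(D)$.
With (W1) it excludes vertices of degree three.
If $F$ contained two pegs, then (W3) would give a path from $F$ to a terminal avoiding $\partial F$, which is impossible.
This proves~(4).

\claim{5}{With $N$ ordered by $D$, the graph $G[Y]$ has no $N$-cross.}
Suppose it has one.
By Lemma~\ref{lem:flap}, its two paths give disjoint paths in $J$ with the same ends, and $D$ gives a cycle $D^*$ in $J$
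through these four ends in the same order.
These paths and $D^*$ avoid the nodes of $O$, which induce a connected subgraph of $J$.
In a plane drawing of $J$, contract that subgraph to a vertex $o$.
By (3) there are edges from $o$ to the four ends.
They all lie on one side of $D^*$, and so they leave $o$ in the cyclic order of their ends on $D^*$.
Hence the first path and two of these edges form a cycle that separates the ends of the second path.
But the second path is disjoint from that cycle, a contradiction. This proves~(5).

\medskip
We now specify a set $\Omega\supseteq N$ for each of (a), (b) and (c).
In each case, every $\Omega$-path on the $Y$ side with an end outside $N$ will join two consecutive elements of $\Omega$,
and so cannot be part of a cross.
Then by (5) there is no $\Omega$-cross on the $Y$ side, and Theorem~\ref{thm:two} completes the proof.

For (a), delete the chords of $D$ with an end in $Z$, and let $\Omega=X\cap Y$.
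By (4), a vertex of $\Omega\setminus N$ now has no neighbors in $Y$ other than its two neighbors on $D$, and these are in $\Omega$.

For (b), let $\Omega$ consist of $N$ and the pegs.
By (4), a peg outside $N$ is the only element of $\Omega$ in the interior of its outer arc,
and every $\Omega$-path in $G[Y]$ from it stops at an end of that arc.

For (c), replace each outer arc by a shortest path of length at least two with the same ends and a subset of the same vertices.
By (4) this gives a shortening of $W'$: if the interior of the arc contained a peg, then any internal vertex of the new path
takes over that role.
Remove the discarded vertices from $Y$. They lie in $Z$, so $(X,Y)$ remains a separation. Let $\Omega=X\cap Y$, ordered by the new outer cycle.
By (4) and the minimality of the new paths, a vertex of $\Omega\setminus N$ again has no neighbors in $Y$
other than its two neighbors on that cycle, and these are in $\Omega$.
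\end{proof}

\section{Proof of the Flat Wall Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:strip} to all $2n$ strips, and call a block \emph{bad} if it meets one of the sets $A_S$.
The blocks are disjoint, so at most $2n(2t^2-1)$ of them are bad.
The $t$ horizontal strips with the fewest bad blocks therefore contain at most $2t(2t^2-1)=n-2t$ bad blocks in total,
and we can choose $t$ vertical strips that contain none of these.
Relabel the chosen strips of each kind as $1,\ldots,t$, together with their blocks and their paths $P^a$ and $Q^b$.
Let $A$ be the union of the sets $A_S$ over the $2t$ chosen strips.
Then $|A|<4t^3$, and $A$ is disjoint from $B_{ab}$ for all $a,b\in[t]$.

\claim{1}{For $a,b\in[t]$, no path in $G-A$ without internal vertices in $W$ joins the core of $B_{ab}$ to $W-V(B_{ab})$.}
Indeed, the last vertex of such a path lies outside one of the two strips whose intersection is $B_{ab}$.
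The path is then a jump from that strip, contrary to Lemma~\ref{lem:strip}.

\medskip
Let $H_{ab}$ be the subgraph of $G-A$ induced by $B_{ab}$ together with all components of $G-A-V(W)$
that have a neighbor in the core of $B_{ab}$.
Each $H_{ab}$ is connected.
By (1) these graphs are pairwise disjoint, and neither the core nor the added components have a neighbor in $G-A-V(H_{ab})$.
If some $H_{ab}$ has no cross on the terminals of $B_{ab}$, then the theorem follows from Lemma~\ref{lem:flat}.

So suppose that every $H_{ab}$ has such a cross.
Since $H_{ab}$ is connected, the two paths of the cross extend to disjoint connected vertex sets $X_{ab}$ and $Y_{ab}$
of $H_{ab}$ that are joined by an edge. Here $X_{ab}$ contains the ends of $P^a\cap B_{ab}$,
and $Y_{ab}$ contains the ends of $Q^b\cap B_{ab}$.
For $a\in[t]$ let $U_a$ consist of
\begin{itemize}
\item the vertices of $B_{aa}$,
\item the vertices of $X_{ab}$ and $Y_{ba}$ for all $b\in[t]\setminus\{a\}$, and
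\item the vertices of $P^a\cup Q^a$ that lie in none of the $t^2$ chosen blocks.
\end{itemize}
The sets $U_a$ are disjoint.
Each is connected, as one sees by following $P^a$ and $Q^a$ outward from $B_{aa}$.
For $a\ne b$, an edge between $X_{ab}$ and $Y_{ab}$ joins $U_a$ to $U_b$.
Finally, $U_a$ includes a whole block, and $\ell\ge t$.
Thus $U_1,\ldots,U_t$ form a model of $K_t$ grasped by $W$, a contradiction.
\end{proof}

\section{Appendix: Why the chords matter}

Nothing in this section is needed for Theorem~\ref{thm:main}.
It shows that $W'$ itself cannot be required to be flat in $G-A$, whatever the bounds.
The discovery that chords refute the literal statement is due to Arnon~\cite{Arn}.

\begin{Proposition}
For all integers $k\ge0$ and $R\ge r\ge k+7$ there are a graph $G$ with no $K_8$ minor and an $R$-wall $W$ in $G$
such that no $r$-subwall of $W$ is a flat wall in $G-A$ for any set $A$ of at most $k$ vertices.
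\end{Proposition}

\begin{proof}
Properly color the elementary $(R+2k+4)$-wall black and white, and subdivide every edge once to obtain $W_0$.
Let $W$ be the central $R$-subwall of $W_0$.
To form $G$, for each white vertex $v$ make the vertices within distance two of $v$ in $W_0$ pairwise adjacent.
The black vertices induce a planar graph in $G$, and $G$ arises from it by gluing on complete graphs
with at most seven vertices along cliques. Hence $G$ has no $K_8$ minor.

Suppose that $|A|\le k$, and that $(X,Y)$ shows an $r$-subwall $W'$ with outer cycle $D$ to be flat in $G-A$.
The first and last horizontal paths of $W'$ each contain $r-3$ \emph{intervals}, that is, subpaths between consecutive vertices
of degree three in $W'$.
The interior of each interval contains a peg. It also contains a vertex at which a vertical path of $W_0$ turns away from $W'$;
call the part of that path from there to the boundary of $W_0$ the \emph{ray} of the interval.
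On one of the two horizontal paths the rays start at white vertices, and we consider only that side.
Four of its rays avoid $A$, and so does some horizontal path $P$ of $W_0$ beyond $W'$ on that side.
Apart from their first vertices, these four rays lie with $P$ in one component $O$ of $G-A-V(D)$.
Since $X\cap Y\subseteq V(D)$, either $V(O)\subseteq X\setminus Y$ or $V(O)\subseteq Y\setminus X$.

The second vertex of a ray is adjacent to five pairwise adjacent vertices of $D$.
In the first case these five lie in $X\cap Y$, and so every $(X\cap Y)$-reduction of $G[Y]$ contains $K_5$.
In the second case, join pegs in the first and third of the four intervals through their rays and $P$,
and join pegs in the second and fourth through the inside of $W'$.
This gives two disjoint paths in $G[Y]$ whose ends alternate in $X\cap Y$.
By Lemma~\ref{lem:flap}, every $(X\cap Y)$-reduction of $G[Y]$ has two such paths.
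In neither case is $(G[Y],X\cap Y)$ rural, a contradiction.
\end{proof}

\end{document}
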